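\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Main Inequality}

\def\Bun{\mathrm{Bun}}
\def\ad{\operatorname{ad}}
\def\mult{\operatorname{mult}}
\def\rank{\operatorname{rank}}
\def\Sym{\operatorname{Sym}}
\def\End{\operatorname{End}}

\begin{document}

\baselineskip=17pt
\title{The multiplicities of non-abelian theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Clifford-type bound is proved for the multiplicity of a non-abelian theta function of any level at any semistable bundle. For symplectic bundles in odd genus, the largest possible multiplicity is determined exactly. For vector bundles, its rate of growth with the genus is determined within a factor of $15/14$. At very stable bundles, a stronger estimate is obtained, which improves the rank $2$ bound of Hwang and Kebekus and holds in all ranks.
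\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The multiplicity problem}
Let $C$ be a nonsingular complex projective curve of genus $g\geq 2$, with canonical bundle $K$. Let $G$ be a simple, simply connected group with dual Coxeter number $h$, and let $\Bun$ be the stack of $G$-bundles on $C$. For $G=SL_r$, we allow vector bundles with any fixed determinant $\Lambda$, of degree $d$. The stack is smooth and irreducible, and its Picard group has a positive generator $\mathcal L$, see \cite{BL}, \cite{LS}. For vector bundles and for symplectic bundles,
$$\mathcal L|_E=\det \mathbf R\Gamma(C,E)^{-1}\ .$$
A theta function of level $k\geq 1$ is a nonzero section
$$\sigma\in H^0(\Bun,\mathcal L^k)\ .$$
We write $\mult_E\sigma$ for its order of vanishing on a versal deformation of $E$. At a stable vector bundle, this is the usual multiplicity on the moduli space $\mathcal{SU}_C(r,\Lambda)$.

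The problem considered here is to find how large $\mult_E\sigma$ can be. For the determinantal sections, multiplicities are related to dimensions of spaces of sections \cite{La}, and these obey Clifford's inequality. An arbitrary theta function has no such description. We prove nonetheless a bound of the same size.

\begin{main}
For every semistable bundle $E$ and every theta function $\sigma$ of level $k$,
\begin{equation}\label{mainineq}
\mult_E\sigma\ \leq\ k\left(\left\lfloor \frac{g\,\dim G}{2h-1}\right\rfloor+2h-2\right).
\end{equation}
\end{main}

The following example measures the accuracy of \eqref{mainineq}. Let $G$ be $SL_r$ with $\Lambda=\mathcal O$, or $Sp_r$ with $r$ even. Take $C$ hyperelliptic, and let $M$ be a line bundle of degree $g-1$ with $h^0(M)=\lfloor (g+1)/2\rfloor$. The determinantal section $\theta_M$ of $\mathcal L$ vanishes where $H^0(E\otimes M)\neq 0$. It is nonzero at a general $G$-bundle which is a sum of line bundles of degree $0$. Near the trivial bundle, $\theta_M$ is the determinant of a matrix of corank $r\,h^0(M)$. Hence
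\begin{equation}\label{example}
\mult_{\mathcal O^r}\theta_M^k\ \geq\ kr\left\lfloor\frac{g+1}{2}\right\rfloor .
\end{equation}
For $Sp_r$ we have $\dim G/(2h-1)=r/2$, so the coefficient of $g$ in \eqref{mainineq} is optimal. In this case the constant term can be found as well.

\begin{theorem}\label{symp}
For every semistable symplectic bundle $E$ of rank $r$ and every theta function $\sigma$ of level $k$ for $Sp_r$,
$$\mult_E\sigma\ \leq\ \frac{kr(g+1)}{2}\ .$$
For all $k$ and all even $r$, equality is attained on each hyperelliptic curve of odd genus.
\end{theorem}

For $SL_r$ with $r\geq 3$, we do not obtain the exact maximum. The coefficients of $kg$ in \eqref{example} and \eqref{mainineq} are
$$\frac r2\qquad\text{and}\qquad\frac{r^2-1}{2r-1}\ .$$
Their ratio is at most $15/14$, and tends to $1$ with the rank.

\vskip.1in

At most points, more is true. A vector bundle is very stable if it has no nonzero nilpotent Higgs field. Such bundles are stable and form a dense open subset of the moduli space \cite{Lau}. We set
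$$n=\dim\mathcal{SU}_C(r,\Lambda)=(r^2-1)(g-1)\ .$$

\begin{theorem}\label{very}
Let $E$ be a very stable bundle of rank $r\geq2$ and determinant $\Lambda$, and let $e\in \frac dr+\mathbb Z$.
\begin{itemize}
\item[(i)] If $2re\geq n+1$, then $\mult_E\sigma\leq ke$ for every theta function of level $k$.
\item[(ii)] As $L$ ranges over the line subbundles of $E$ of degree $\frac dr-e$, the extensions of $E/L$ by $L$ are dense in $\Bun$ if and only if $2re\geq n+1$.
\end{itemize}
\end{theorem}

The anticanonical bundle of $\mathcal{SU}_C(r,\Lambda)$ has level $2r$, see \cite{DN}. Taking the smallest $e$ in (i), we find that every effective anticanonical $\mathbb Q$-divisor has multiplicity at most $n+2r$ at a very stable bundle.

\vskip.1in

All three results are proved by finding a rational curve of small degree through $E$ in a general tangent direction. In {\bf Part I}, the curves come from Hecke modifications. The Main Inequality then rests on three facts:
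\begin{itemize}
\item[(i)] Clifford's inequality for subsheaves of $\ad E\otimes K$;
\item[(ii)] the irreducibility of the adjoint representation;
\item[(iii)] a criterion for general members of a family of subspaces to span.
\end{itemize}
Theorem \ref{symp} requires in addition a study of singular families of quadrics over $C$. In {\bf Part II}, the curves are lines in spaces of extensions, and the estimates come from the Hitchin map.

\vskip.1in

\noindent{\bf Related work.} The closest result is due to Hwang and Kebekus \cite{HK}. They relate chains of minimal rational curves to secant varieties, and apply this to the Hecke curves of \cite{NR}. The outcome is a multiplicity bound at the general point in rank $2$, of size $2g+O(1)$ for the ample generator in odd degree. This generator has level $2$, and Theorem \ref{very} gives $(3g+1)/2$. Part I takes from \cite{HK} the idea of using secants of the Hecke directions. What is new is the control of these secants at every semistable bundle and for every group. For general bundles, the secant varieties of Section \ref{sympsec} were studied by Choe and Hitching \cite{CH}.

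The proof of Lemma \ref{span} adapts the stationarity argument of \AA dlandsvik \cite{A} and of Blomenhofer and Casarotti \cite{BC}. Contact loci are used in Section \ref{sympsec} in the manner of Terracini and of Chiantini and Ciliberto \cite{CC}. Lines of extensions are familiar from the study of rational curves on the moduli spaces, see \cite{C}, \cite{MT}.

\section{Preliminaries}

\subsection{Initial forms}
A miniversal deformation of $E$ is smooth, with tangent space $H^1(\ad E)$. The initial form of $\sigma$ at $E$ is a nonzero homogeneous polynomial on this space, of degree $\mult_E\sigma$.

We say that $\eta\in H^1(\ad E)$ is a {\it direction of degree $e$} if there is a morphism
$$f:\mathbb P^1\to\Bun,\qquad \deg f^\star\mathcal L=ae,$$
for some $a\geq1$, which passes through $E$ with Kodaira-Spencer class $\eta$ at $a$ distinct points, for suitable local coordinates.

\begin{lemma}\label{init}
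If the directions of degree $e$ are dense in $H^1(\ad E)$, then $\mult_E\sigma\leq ke$.
\end{lemma}

\proof Choose such a direction on which the initial form does not vanish. At each of the $a$ points, $f$ lifts to the miniversal deformation, and $f^\star\sigma$ vanishes to order exactly $\mult_E\sigma$. Thus $f^\star\sigma$ is a nonzero section of a line bundle of degree $kae$ with at least $a\cdot\mult_E\sigma$ zeros. \qed

\subsection{Clifford's inequality}
By Theorem 2.1 of \cite{BGN}, a semistable vector bundle $F$ of slope in $[0,2g-2]$ satisfies
\begin{equation}\label{cliff}
h^0(F)\leq \frac{\deg F}{2}+\rank F\ .
\end{equation}
By additivity, \eqref{cliff} holds whenever all Harder-Narasimhan slopes of $F$ lie in $[0,2g-2]$. Semistable bundles of negative slope have no sections. So if all the slopes are at most $2g-2$, we still have
\begin{equation}\label{weak}
h^0(F)\leq g\cdot\rank F\ .
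\end{equation}
When $E$ is semistable, $\ad E$ is a semistable vector bundle of degree $0$, see \cite{RR}. Consequently \eqref{weak} applies to every subsheaf of $\ad E\otimes K$.

\section*{Part I: Hecke modifications}

\section{The bound for an arbitrary group}

\subsection{Hecke directions}\label{hecke}
Let $\mathbb O\subset\mathfrak g$ be the orbit of a highest root vector. It is stable under scaling and has dimension $2h-2$, see \cite{W}. We let
$$P\subset \ad E\otimes K^{-1}$$
be the associated bundle over $C$ with fiber $\mathbb O$. It is a smooth irreducible variety of dimension $2h-1$. Using the Killing form and Serre duality, we define
$$\gamma:P\to H^1(\ad E)=H^0(\ad E\otimes K)^\vee,\qquad \langle\gamma(x,u),\varphi\rangle=(u,\varphi(x))\ .$$

Let $p_i=(x_i,u_i)$, $1\leq i\leq \ell$, be points of $P$ with distinct $x_i$. Choose coordinates $z_i$ and trivializations of $E$ on formal discs at the $x_i$, and reglue $E$ by the loops
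$$\exp(tu_i/z_i)\ .$$
As $t$ varies in $\mathbb P^1$, each loop traces a translate of the Schubert line in the affine Grassmannian. On this line $\mathcal L$ has degree $1$, see \cite{KNR}, \cite{LS}. For vector bundles this can be seen directly: the family is the kernel of a surjection $E'\boxtimes\mathcal O\to\mathcal O_{x_i\times\mathbb P^1}(1)$, with $E'$ fixed. We obtain a curve of degree $\ell$ through $E$, whose Kodaira-Spencer class is represented by the principal parts $u_i/z_i$. Therefore
$$\gamma(p_1)+\ldots+\gamma(p_\ell)$$
is a direction of degree $\ell$.

Write $T_p$ for the image of the differential of $\gamma$ at $p$. If
\begin{equation}\label{terr}
T_{p_1}+\ldots+T_{p_\ell}=H^1(\ad E)\qquad\text{for general }p_1,\ldots,p_\ell,
\end{equation}
then the sum map $P^\ell\to H^1(\ad E)$ is dominant, and Lemma \ref{init} yields $\mult_E\sigma\leq k\ell$.

\subsection{A spanning criterion}
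Consider any algebraic family of $\nu$-dimensional subspaces $T_p$ of a vector space $V$, parametrized by an irreducible variety. For a subspace $U\subset V^\vee$, let $c(U)$ be the rank of the restriction map $T_p\to U^\vee$ for general $p$.

\begin{lemma}\label{span}
Let $\mu\geq1$, and assume that $\dim U\leq\mu\, c(U)$ for all $U\subset V^\vee$. Then $\lfloor\mu\rfloor+\nu-1$ general members of the family span $V$.
\end{lemma}

\proof For general $p_1,p_2,\ldots$ set
$$S_\ell=T_{p_1}+\ldots+T_{p_\ell},\qquad d_\ell=\dim S_\ell-\dim S_{\ell-1}\ .$$
With $p$ a further general point, $d_\ell=\nu-\dim(T_p\cap S_{\ell-1})$. The sequence $d_\ell$ is therefore nonincreasing. We claim that
\begin{equation}\label{stat}
d_\ell=d_{\ell+1}>0\implies \ell+1\leq\mu\ .
\end{equation}

Indeed, the assumption gives $T_p\cap S_{\ell-1}=T_p\cap S_\ell$. The right side is symmetric in $p_1,\ldots,p_\ell$, and the left side does not involve $p_\ell$. So the intersection is a subspace $R_p$ which depends on $p$ alone. Let $R$ be the smallest subspace containing $R_p$ for general $p$. Then $R\subset S_{\ell-1}$, whence
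$$T_p\cap R=R_p\ .$$
For $U=R^\perp$ we find $c(U)=d_\ell$. Now form the sequence of increments for the images of the $T_p$ in $V/R=U^\vee$. It is nonincreasing, and its first term is $c(U)$. Since $R\subset S_\ell$, its term of index $\ell+1$ is $d_{\ell+1}=c(U)$. Hence
$$\dim U\geq(\ell+1)\,c(U)\ ,$$
which proves \eqref{stat}.

From the index $\lfloor\mu\rfloor$ on, the sequence $d_\ell$ thus decreases strictly until it reaches $0$. In particular $d_{\lfloor\mu\rfloor+\nu}=0$, so $S=S_{\lfloor\mu\rfloor+\nu-1}$ contains the general $T_p$. This means that $c(S^\perp)=0$, and the hypothesis gives $S=V$. \qed

\subsection{Subspaces of Higgs fields}
We return to the family $T_p$ of Section \ref{hecke}, over the open set where its dimension is maximal.

\begin{proposition}\label{ratio}
If $E$ is semistable, every subspace $U\subset H^0(\ad E\otimes K)$ satisfies
$$\dim U\leq\frac{g\,\dim G}{2h-1}\cdot c(U)\ .$$
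\end{proposition}

\proof Assume $U\neq0$, and let $\rho$ be the rank of the subsheaf generated by $U$. By \eqref{weak},
$$\dim U\leq g\rho\ .$$
Let $\gamma_U:P\to U^\vee$ be the composition of $\gamma$ with restriction. Then $c(U)$ is the dimension of the image of $\gamma_U$. For general $x\in C$, let $a$ be the dimension of the image of the fiber $P_x$. We first show that
\begin{equation}\label{avg}
a\geq\frac{(2h-2)\rho}{\dim G}\ .
\end{equation}

The restriction of $\gamma_U$ to $P_x\cong\mathbb O$ is induced by a linear map on $\mathfrak g$ of rank $\rho$. Give $\mathfrak g$ a Hermitian metric invariant under a compact form of $G$. Let $\pi$ be the orthogonal projector whose kernel is that of the linear map. Let $\pi_u$ be the orthogonal projector onto the tangent space of $\mathbb O$ at $u$. For every $u$,
$$a\geq\rank(\pi\pi_u)\geq\operatorname{tr}(\pi\pi_u)\ .$$
By Schur's lemma, the average of $\pi_u$ over an orbit of the compact group is the scalar $(2h-2)/\dim G$. Averaging the last inequality gives \eqref{avg}.

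If $c(U)\geq a+1$, then \eqref{avg} and $\rho\leq\dim G$ imply
$$c(U)\geq\frac{(2h-1)\rho}{\dim G}\ ,$$
and we are done. Otherwise $c(U)=a$, so $\gamma_U(P)$ and $\gamma_U(P_x)$ have the same closure. The first set spans $U^\vee$, because $\mathbb O$ spans $\mathfrak g$. The second lies in a subspace of dimension $\rho$. Thus $\dim U=\rho$, and
$$\frac{\dim U}{c(U)}\leq\frac{\dim G}{2h-2}\leq\frac{g\,\dim G}{2h-1}$$
since $g\geq2$ and $h\geq 2$. \qed

\vskip.1in

We apply Lemma \ref{span} with $\mu=g\dim G/(2h-1)$ and $\nu\leq 2h-1$. It gives \eqref{terr} for $\ell=\lfloor\mu\rfloor+2h-2$, and the Main Inequality follows.

\section{Quadrics and the symplectic case}\label{sympsec}

\subsection{Reformulation}
Let $E$ be a semistable symplectic bundle of rank $r$. The underlying vector bundle is semistable of degree $0$, and so are its tensor powers \cite{RR}. A Higgs field is a family of quadratic forms
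$$\varphi\in H^0(\Sym^2E^\vee\otimes K)\ .$$
It defines a divisor on the $r$-dimensional variety $Y=\mathbb P(E)$ of lines in $E$. The orbit $\mathbb O$ consists of the nonzero squares $w\otimes w$. Consequently, $\varphi$ annihilates $T_p$ exactly when its divisor is singular at the point of $Y$ below $p$. By \eqref{terr} and \eqref{example}, Theorem \ref{symp} follows from the next statement.

\begin{proposition}\label{quad}
No nonzero $\varphi$ is singular at $\ell=r(g+1)/2$ general points of $Y$.
\end{proposition}

We assume the contrary, and estimate the dimension of the family of such $\varphi$ from below and from above.

\subsection{Contact loci}
The forms singular at given points make up a linear space. Over a dense open subset of $Y^\ell$, the incidence variety
$$I=\{(\varphi,y_1,\ldots,y_\ell):\ \varphi\neq0\text{ is singular at all }y_i\}$$
is therefore the complement of the zero section in a vector bundle of positive rank. It is irreducible, symmetric in the $y_i$, and
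$$\dim I\geq r\ell+1\ .$$
Let $\Sigma$ be the closure of its image in $H^0(\Sym^2E^\vee\otimes K)$.

Fix a general point of $I$. The images $x_i\in C$ of the $y_i$ are distinct. Let $s\geq1$ be the generic rank of $\varphi$, and let $N\subset E$ be its kernel. We set
$$F=E/N,\qquad \rank F=s,\qquad \deg F=\delta\ .$$
The map $F\to F^\vee\otimes K$ induced by $\varphi$ is injective, so
\begin{equation}\label{delta}
\delta\leq s(g-1)\ .
\end{equation}

Take the component through our point of the fiber of $I\to\Sigma$. Let $Z_i\subset Y$ be the closure of its $i$-th projection. This is an irreducible subset of the singular locus of $\varphi$. Over a point where $\varphi(x)$ has rank $s$, the singular locus lies in $\mathbb P(N_x)$. By the symmetry of $I$, one of the following holds for all $i$ at once.
\begin{itemize}
\item[(a)] We have $Z_i\subset\mathbb P(N)$. In this case we set $j=0$.
\item[(b)] We have $Z_i\subset \mathbb P(E_{x_i})$ and $Z_i\not\subset\mathbb P(N)$. In this case we let $j$ be the dimension of the projection of $Z_i$ to $\mathbb P(F_{x_i})$. It is independent of $i$.
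\end{itemize}
In both cases $\dim Z_i\leq r-s+j$. Hence
\begin{equation}\label{lower}
\dim\Sigma\geq\ell(s-j)+1\ .
\end{equation}

\subsection{The tangent space}
For a local section $A$ of $\End E$, write
$$A\cdot\varphi=\varphi(A\,\cdot\,,\cdot)+\varphi(\cdot\,,A\,\cdot)\ .$$
Let $\mathcal T\subset\Sym^2E^\vee\otimes K$ be the subsheaf generated by these forms and by $\Sym^2F^\vee\otimes K$. The form $A\cdot\varphi$ has $N$ in its kernel exactly when $A(N)\subset N$. We obtain an exact sequence
$$0\to\Sym^2F^\vee\otimes K\to\mathcal T\to N^\vee\otimes F\to0\ ,$$
which gives
\begin{equation}\label{degT}
\rank\mathcal T=rs-\binom s2,\qquad\deg\mathcal T=s(s+1)(g-1)+(r-s-1)\delta\ .
\end{equation}

In case (a), we set $\mathcal T'=\mathcal T$. In case (b), we let $\mathcal T'\subset\mathcal T$ consist of the forms whose value at each $x_i$ vanishes on $Z_i$. A projective variety of dimension $j$ imposes at least $\binom{j+2}{2}\geq 2j$ conditions on quadrics. Applying this in $\mathbb P(F_{x_i})$, we find in both cases that
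\begin{equation}\label{colength}
\deg\mathcal T'\leq\deg\mathcal T-2j\ell\ .
\end{equation}

\begin{lemma}\label{tangent}
We have
$$\dim\Sigma\leq h^0(\mathcal T')\leq\frac{\deg\mathcal T'}{2}+\rank\mathcal T\ .$$
\end{lemma}

\proof Let $\varphi'$ be tangent to $\Sigma$ at $\varphi$. Over a dense open subset of $\Sigma$, the kernels form a family of subbundles of $E$. Locally on $C$, the kernel of $\varphi+\epsilon\varphi'$ is then $(1-\epsilon A)N$ for some $A$. It follows that $\varphi'-A\cdot\varphi$ has $N$ in its kernel. Thus $\varphi'\in H^0(\mathcal T)$.

By generic smoothness, $\varphi'$ lifts to a tangent vector of $I$ at the general point of the chosen fiber component. We differentiate the equation $\varphi(y_i)=0$. Since $y_i$ is a singular point of $\varphi$, the result is $\varphi'(y_i)=0$. So $\varphi'$ vanishes on $Z_i$, which proves the first inequality.

The forms $A\cdot\varphi$ vanish on the singular locus of $\varphi$. They define a map $\End E\to\mathcal T'$. This map is generically surjective, because $\varphi$ is generically nondegenerate on $F$. As $\End E$ is semistable of degree $0$, all slopes of $\mathcal T'$ are nonnegative. They are at most $2g-2$, since $\mathcal T'\subset\Sym^2E^\vee\otimes K$. The second inequality is now \eqref{cliff}. \qed

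\subsection{Proof of Proposition \ref{quad}}
Suppose first that $s<r$. From \eqref{delta} and \eqref{degT} we get $\deg\mathcal T\leq rs(g-1)$. Lemma \ref{tangent} and \eqref{colength} yield
$$\dim\Sigma\leq\frac{rs(g-1)}{2}-j\ell+rs=\ell(s-j)\ ,$$
contradicting \eqref{lower}.

Suppose now that $s=r$. We are in case (b), and $\mathcal T=\Sym^2E^\vee\otimes K$. Here
\begin{equation}\label{full}
h^0(\mathcal T)\leq\frac{\deg\mathcal T}{2}+\rank\mathcal T=\frac{r(r+1)g}{2}<(r+1)\ell\ .
\end{equation}
The determinant of $\varphi$ has $r(2g-2)<4\ell$ zeros. By symmetry, it vanishes to the same order at all the $x_i$, so this order is at most $3$. In a formal coordinate at $x_i$, we diagonalize
$$\varphi=\sum_\alpha z^{a_\alpha}w_\alpha^2\,dz,\qquad\sum_\alpha a_\alpha\leq3\ .$$
The singular locus over $x_i$ is given by
$$w_\alpha=0\ \text{ if }a_\alpha=0,\qquad\sum_{a_\alpha=1}w_\alpha^2=0\ .$$
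It is finite unless the nonzero exponents are $(1,1,1)$, in which case it is a smooth conic. There are thus two possibilities.

If $j=0$, the sections of $\mathcal T'$ vanish at the $\ell$ general points $y_i$. These impose independent conditions on $H^0(\mathcal T)$, as the nonzero section $\varphi$ vanishes at all of them. By \eqref{full}, $\dim\Sigma<r\ell$.

If $j=1$, each $Z_i$ is a conic, and imposes $5$ conditions on quadrics. Lemma \ref{tangent} and \eqref{full} give
$$\dim\Sigma<(r+1)\ell-\frac{5\ell}{2}<(r-1)\ell\ .$$
Both conclusions contradict \eqref{lower}. \qed

\section*{Part II: Extensions}

\section{The bound at very stable bundles}

\subsection{Line subbundles}
Let $E$ be very stable, and let $N\subset E$ be a subbundle with quotient $F$. A map $F\to N\otimes K$ gives a nilpotent Higgs field on $E$, and so vanishes. Hence
\begin{equation}\label{unob}
H^1(N^\vee\otimes F)=0,\qquad H^0(F^\vee\otimes N)=0\ .
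\end{equation}

Let $\mathcal Q$ be the scheme of line subbundles $L\subset E$ of degree $\frac dr-e$, and write $Q=E/L$. By \eqref{unob}, $\mathcal Q$ is empty or smooth of dimension
$$q=\chi(L^{-1}\otimes Q)=re-(r-1)(g-1)\ .$$
Furthermore, the spaces $H^1(Q^\vee\otimes L)$ form a vector bundle $\mathcal P\to\mathcal Q$ of rank $re+(r-1)(g-1)$. Its total space has dimension $2re$. Proportional extension classes give isomorphic bundles, so the inequality in Theorem \ref{very}(ii) is necessary.

From now on we assume $2re\geq n+1$. Equivalently,
\begin{equation}\label{qbound}
2q\geq(r-1)^2(g-1)+1\ .
\end{equation}

\begin{lemma}
The scheme $\mathcal Q$ is nonempty.
\end{lemma}

\proof By \cite{MS}, $E$ has a line subbundle of degree $\frac dr-e_0$ with $re_0\leq(r-1)g$. Since $n+1\geq2(r-1)g$, we have $e_0\leq e$. Thus $E$ has invertible subsheaves of degree $\frac dr-e$. Every component of the Quot scheme parametrizing them has dimension at least $q$. The subsheaves of colength $i>0$ in their saturation form a family of dimension at most $q-ri+i<q$. The general subsheaf is therefore a subbundle. \qed

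\vskip.1in

The inclusion $Q^\vee\otimes L\subset\ad E$ induces a morphism
$$\Gamma:\mathcal P\to H^1(\ad E)\ .$$
Given $(L,\eta)\in\mathcal P$, let $\eta_0$ be the extension class of $E$ itself. The pencil $\eta_0+t\eta$ defines a bundle on $C\times\mathbb P^1$,
\begin{equation}\label{line}
0\to L\boxtimes\mathcal O(1)\to\mathcal E\to Q\boxtimes\mathcal O\to0\ ,
\end{equation}
with fiber $E$ and Kodaira-Spencer class $\Gamma(L,\eta)$ at $t=0$. We calculate
$$\frac{c_1(\mathcal E)^2}{2r}-\operatorname{ch}_2(\mathcal E)=\frac dr-\deg L=e\ .$$
Pull back by a map $\mathbb P^1\to\mathbb P^1$ of degree $r$ unramified over $0$, and twist by $\mathcal O(-1)$. The new family has determinant $\Lambda$. By Riemann-Roch, $\mathcal L$ has degree $re$ on it. So $\Gamma(L,\eta)$ is a direction of degree $e$.

\begin{proposition}\label{dom}
The morphism $\Gamma$ is dominant.
\end{proposition}

Theorem \ref{very}(i) follows by Lemma \ref{init}. For (ii), suppose the extensions are not dense. Some nonzero function on a versal deformation of $E$ then vanishes along all the curves \eqref{line}. Its initial form vanishes on the image of $\Gamma$, contradicting the Proposition. It remains to prove Proposition \ref{dom}.

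\subsection{The differential}
Suppose $\psi\in H^0(\End E\otimes K)$ satisfies $\psi(L)=0$. It induces $\bar\psi:Q\to Q\otimes K$, and hence a linear map
$$m_\psi:H^0(L^{-1}\otimes Q)\to H^0(L^{-1}\otimes Q\otimes K)=H^1(Q^\vee\otimes L)^\vee\ .$$

\begin{lemma}\label{diff}
If the differential of $\Gamma$ is not surjective at $(L,\eta)$, there exists $\psi\neq0$ with $\psi(L)=0$ such that $\eta$ annihilates the image of $m_\psi$.
\end{lemma}

\proof Let $\varphi\neq0$ be a traceless Higgs field annihilating the image of the differential. It annihilates $H^1(Q^\vee\otimes L)$, so by Serre duality it preserves $L$. Let $\alpha\in H^0(K)$ be its eigenvalue on $L$. Then $\psi=\varphi-\alpha$ is nonzero, kills $L$, and has the same pairing as $\varphi$ with $H^1(\ad E)$.

Cover $C$ by two affine open sets, and represent $\eta$ by a section of $Q^\vee\otimes L$ over their intersection. Let $\beta\in H^0(L^{-1}\otimes Q)$ be a tangent vector of $\mathcal Q$. Over the intersection, choose an endomorphism $A$ of $E$ inducing $\beta$. The deformed subbundle is $(1+\epsilon A)L$, and the cocycle $\eta+\epsilon[A,\eta]$ lifts $\beta$ to a tangent vector of $\mathcal P$. Its image under the differential is the class of $[A,\eta]$. Since $\psi\eta=0$, we have
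$$\operatorname{tr}(\psi[A,\eta])=\operatorname{tr}(\eta\psi A)=\eta\,\bar\psi\,\beta\ .$$
Taking classes in $H^1(K)$ gives $\langle\eta,m_\psi(\beta)\rangle=0$. \qed

\subsection{A rank estimate}

\begin{lemma}\label{rankest}
If $\bar\psi$ has generic rank $s\geq1$, then
$$2\rank m_\psi\geq s^2(g-1)+1\ .$$
\end{lemma}

\proof Set $B=L^{-1}\otimes\ker\bar\psi$, so that $\rank m_\psi=q-h^0(B)$. Let $B_1\subset B$ be the part of the Harder-Narasimhan filtration with slopes greater than $2g-2$, and let $t$ be the rank of $B/B_1$. By \eqref{weak},
$$h^0(B)\leq\chi(B_1)+tg\ .$$
The bundle $F=Q/(L\otimes B_1)$ has rank $f=s+t$, and
\begin{equation}\label{rk}
\rank m_\psi\geq\chi(L^{-1}\otimes F)-tg\ .
\end{equation}

We claim that
\begin{equation}\label{chi}
2\chi(L^{-1}\otimes F)>f^2(g-1)\ .
\end{equation}
For $f=r-1$, this is \eqref{qbound}. For $f\leq r-2$, let $N$ be the kernel of $E\to F$. By \eqref{unob} we have $\chi(N^\vee\otimes F)\geq0$, that is,
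$$\deg F-\frac{fd}{r}\geq\frac{f(r-f)(g-1)}{r}\ .$$
Therefore
$$2\chi(L^{-1}\otimes F)\geq2f\left(e-\frac{f(g-1)}{r}\right)>f(g-1)\,\frac{r^2-1-2f}{r}\ .$$
Since $f(r+2)\leq r^2-4$, the last fraction exceeds $f$, and \eqref{chi} holds.

Combining \eqref{rk} and \eqref{chi}, we find
$$2\rank m_\psi>s^2(g-1)+t\big((2s+t)(g-1)-2g\big)\ .$$
The second summand is nonnegative except when $s=t=1$ and $g=2$. In that case the inequality reads $\rank m_\psi>0$, which suffices. \qed

\subsection{Proof of Proposition \ref{dom}}
The coefficients of the characteristic polynomial define the Hitchin map
$$H^0(\End E\otimes K)\to\bigoplus_{i=1}^rH^0(K^i)\ .$$
It is weighted homogeneous, and its fiber over $0$ is the origin. It is therefore finite, compare \cite{PP}.

Let $J_{s,\rho}$ be the constructible set of pairs $(L,\psi)$ with
$$\psi\neq0,\qquad\psi(L)=0,\qquad\rank\bar\psi=s,\qquad\rank m_\psi=\rho\ .$$
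For such a pair, the coefficients of index $i>s$ vanish. In particular $s\geq1$, and $\psi$ lies in a variety of dimension at most
$$\sum_{i=1}^sh^0(K^i)=s^2(g-1)+1\ .$$
For fixed $\psi$, the tangent space at $L$ to the subscheme $\{\psi(L)=0\}$ of $\mathcal Q$ is contained in the kernel of $m_\psi$. This kernel has dimension $q-\rho$. By Lemma \ref{rankest},
$$\dim J_{s,\rho}\leq s^2(g-1)+1+q-\rho\leq q+\rho\ .$$

Consider the triples $(L,\psi,\eta)$ with $(L,\psi)\in J_{s,\rho}$ and with $\eta$ annihilating the image of $m_\psi$. The requirement on $\eta$ consists of $\rho$ independent linear conditions. The triples thus form a set of dimension at most $\dim\mathcal P$. Since $\psi$ may be rescaled, the nonempty fibers of the projection to $\mathcal P$ have positive dimension. The image is therefore not dense in any component of $\mathcal P$.

There are finitely many pairs $(s,\rho)$. By Lemma \ref{diff}, the differential of $\Gamma$ is surjective at the general point of $\mathcal P$. \qed

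\begin{thebibliography}{BGN}

\bibitem[A]{A} B. \AA dlandsvik, {\it Joins and higher secant varieties}, Math. Scand. 61 (1987).

\bibitem[BL]{BL} A. Beauville, Y. Laszlo, {\it Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994).

\bibitem[BC]{BC} A. T. Blomenhofer, A. Casarotti, {\it Nondefectivity of invariant secant varieties}, preprint (2023).

\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk, P. Newstead, {\it Geography of Brill-Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).

\bibitem[C]{C} A.-M. Castravet, {\it Rational families of vector bundles on curves}, Internat. J. Math. 15 (2004).

\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, {\it Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[CH]{CH} I. Choe, G. Hitching, {\it Lagrangian subbundles of symplectic bundles over a curve}, Math. Proc. Cambridge Philos. Soc. 153 (2012).

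\bibitem[DN]{DN} J.-M. Drezet, M. S. Narasimhan, {\it Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989).

\bibitem[HK]{HK} J.-M. Hwang, S. Kebekus, {\it Geometry of chains of minimal rational curves}, J. Reine Angew. Math. 584 (2005).

\bibitem[KNR]{KNR} S. Kumar, M. S. Narasimhan, A. Ramanathan, {\it Infinite Grassmannians and moduli spaces of $G$-bundles}, Math. Ann. 300 (1994).

\bibitem[La]{La} Y. Laszlo, {\it Un th\'eor\`eme de Riemann pour les diviseurs th\^eta sur les espaces de modules de fibr\'es stables sur une courbe}, Duke Math. J. 64 (1991).

\bibitem[LS]{LS} Y. Laszlo, C. Sorger, {\it The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[Lau]{Lau} G. Laumon, {\it Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

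\bibitem[MS]{MS} S. Mukai, F. Sakai, {\it Maximal subbundles of vector bundles on a curve}, Manuscripta Math. 52 (1985).

\bibitem[MT]{MT} Y. Mustopa, M. Teixidor i Bigas, {\it Rational curves on moduli spaces of vector bundles}, preprint (2020).

\bibitem[NR]{NR} M. S. Narasimhan, S. Ramanan, {\it Geometry of Hecke cycles I}, in C. P. Ramanujam: a tribute, Springer, 1978.

\bibitem[PP]{PP} C. Pauly, A. Pe\'on-Nieto, {\it Very stable bundles and properness of the Hitchin map}, Geom. Dedicata 198 (2019).

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, {\it Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).

\bibitem[W]{W} W. Wang, {\it Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. 127 (1999).

\end{thebibliography}

\end{document}
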